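\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Fractional scalar field equations without oddness]{Infinitely many solutions with prescribed oscillation for fractional scalar field equations without oddness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of $(-\Delta)^s u=g(u)$ in $\R^N$, where $N\ge2$, $\frac12<s<1$, and $g$ is a superlinear subcritical nonlinearity with positive mass. No symmetry of $g$ is assumed. We prove that there are infinitely many solutions. More precisely, for every large $k$ there are two solutions which oscillate exactly $k$ times between the positive and the negative zero of $g$. If $g$ is odd and $s\ge N/(N+1)$, every $k\ge0$ occurs. The proof shows that the number of oscillations is a homotopy invariant, by means of a Pohozaev inequality with a singular multiplier.
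\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the radial bound states of the scalar field equation
\begin{equation}\label{P}
(-\Delta)^s u=g(u)\quad\text{in }\R^N,
\end{equation}
where $N\ge2$ and $(-\Delta)^s$ is the $s$-th power of $-\Delta$. Its solutions in $H^s(\R^N)$ describe standing waves of Laskin's fractional Schr\"odinger equation \cite{La}. They are the critical points of
$$
I(u)=\frac12[u]^2-\int_{\R^N}G(u)\,dx,\qquad [u]^2=\int_{\R^N}|(-\Delta)^{s/2}u|^2dx,\qquad G(t)=\int_0^tg .
$$

For $s=1$ there are two theories of excited states. The first is variational. Berestycki and Lions \cite{BL1,BL2} found infinitely many radial solutions when $g$ is odd, and Hirata, Ikoma and Tanaka \cite{HIT} obtained them by a symmetric mountain pass. The second goes back to Nehari \cite{Ne}, and was developed for superlinear $g$ by Jones and K\"upper \cite{JK}, McLeod, Troy and Weissler \cite{MTW}, and Bartsch and Willem \cite{BW}. It gives a radial solution with any prescribed number of nodes, and it does not need $g$ to be odd. It rests on shooting, or on gluing solutions in annuli, and both methods are local.

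The first theory has been carried over to $s<1$. After the work of Felmer, Quaas and Tan \cite{FQT} and of Chang and Wang \cite{CW} on positive solutions, Ambrosio \cite{A} proved that \eqref{P} has infinitely many radial solutions if $g$ is odd and of Berestycki--Lions type; see also Ikoma \cite{Ik}. These proofs use the evenness of $I$, and give no information on the shape of the excited states. A sign-changing radial solution was obtained by Wang and Zhou \cite{WZ}. Bounds on the number of sign changes were proved by Frank, Lenzmann and Silvestre \cite{FLS} for second radial eigenfunctions, and by Cora and Iacopetti \cite{CI} for least energy nodal radial solutions in a ball.

It is natural to ask whether the second theory also has a nonlocal counterpart. Does \eqref{P} have infinitely many solutions when $g$ is not odd, and can their oscillation be prescribed? We answer both questions for $s>\frac12$. We assume that $g\in C^1(\R)$ and that
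\begin{itemize}
\item[$(g1)$] $g$ has exactly three zeros $\xi_-<0<\xi_+$, and $g'(0)<0<g'(\xi_\pm)$;
\item[$(g2)$] there are $2<p\le q<2^*_s=\frac{2N}{N-2s}$ such that $0<pG(t)\le tg(t)\le qG(t)$ for large $|t|$.
\end{itemize}
An example is $g(t)=-t+t_+^{p_1-1}-\gamma\,t_-^{p_2-1}$, where $t_\pm=\max\{\pm t,0\}$, with any $\gamma>0$ and any $p_1,p_2\in(2,2^*_s)$. Thus $g$ need not be close to an odd function, as is required in the theory of perturbation from symmetry \cite{BaL}.

For a radial function $u$ let $Z(u)=\{r\ge0: u(r)\in\{\xi_-,\xi_+\}\}$. We call $u$ \emph{transversal} if $u'\ne0$ on $Z(u)$. We say that $u$ has \emph{$k$ oscillations} if it is transversal, the components of $\{x:u(x)\notin[\xi_-,\xi_+]\}$ are a ball and $k$ annuli, and the sign of $u$ alternates from each component to the next. For $s=1$, a solution has $k$ oscillations if and only if it has $k$ nodes.

Our main result is the following.

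\begin{thm}\label{T1}
Let $N\ge2$, $\frac12<s<1$, and let $g$ satisfy $(g1)$--$(g2)$. There is $k_0$ such that, for every $k\ge k_0$, equation \eqref{P} has two radial solutions $u_k^\pm\in H^s(\R^N)\cap C^2(\R^N)$ with $k$ oscillations and $u_k^-(0)<0<u_k^+(0)$. Moreover, $I(u_k^\pm)\to\infty$ as $k\to\infty$.
\end{thm}

In an explicit range of $s$ we also obtain the low states.

\begin{thm}\label{T2}
If in addition $g$ is odd and $s\ge\frac N{N+1}$, then one can take $k_0=0$.
\end{thm}

To our knowledge, the multiplicity statement is new for non-odd $g$, and the statements on oscillation are new even for $g(t)=-t+|t|^{p-2}t$. We stress what is not proved. Our assumptions on the growth and the zeros of $g$ are stronger than those of \cite{A}, and the case $s\le\frac12$ remains open. Also, $u_k^\pm$ changes sign at least $k$ times, but we do not exclude further sign changes with values inside $(\xi_-,\xi_+)$. The reason for counting at the levels $\xi_\pm$ is that the algebraic tail of a solution depends on all its bumps, and not only on the last one.

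The proof is a continuation in $s$ up to $s=1$, in the spirit of Rabinowitz \cite{Ra}. The difficulty is to show that a solution cannot become tangent to a level $\xi_\pm$, since there is no uniqueness theorem for the Cauchy problem. We use the Hamiltonian of Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CSi}, which was applied at the origin in \cite{FLS}, together with two further tools. The first is a Pohozaev inequality whose multiplier is singular at the point of tangency (Lemma \ref{Lmult}). It reduces the question to dimension one. The second (Lemma \ref{L1d}) settles that case by a minimum principle for a modification of the Modica-type function of \cite{CSM,CSi}. This argument was also suggested by Smirnov's use of the primitive of a squared observable \cite{Sm}.

Section 2 contains the setting and some local estimates. Section 3 gives a priori bounds, and Section 4 proves transversality. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

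\section{Preliminaries and functional setting}

\subsection{A compact family of problems}
From now on the data of Theorem \ref{T1} are called $s_0$ and $g_0$, and $m=-g_0'(0)$. Fix $g_*\in C^1(\R)$ satisfying $(g1)$ with the same zeros, such that $g_*(t)=-mt$ near $0$ and $g_*(t)=|t|^{p-2}t$ for large $|t|$. We take $g_*$ odd if $g_0$ is odd. Let $\eta\in C_c^\infty(\R)$ be even and equal to $1$ on $[-1,1]$, and put
$$
g_\e(t)=g_0(t)-\eta(t/\e)\big(g_0(t)+mt\big),\qquad
\mathcal G=\{(1-\lambda)g_\e+\lambda g_*:\ 0\le\e\le\e_0,\ 0\le\lambda\le1\}.
$$
Since $g_\e-g_0\to0$ in $C^1$ as $\e\to0$, the family $\mathcal G$ is compact in $C^1_{loc}$. Take $\e_0$ small and enlarge $[p,q]$ slightly inside $(2,2^*_{s_0})$. Then $(g1)$--$(g2)$ hold uniformly in $\mathcal G$.

We let $s$ vary in $[s_0,1]$ and $g$ in $\mathcal G$, and write
$$
a=\frac{N-2s}2,\qquad b=\frac{N+2s}2 .
$$
Positive constants $c,C$, and those implicit in $\asymp$, are independent of $s$, $g$ and the solution. With $G^+=\max\{G,0\}$ we have
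\begin{equation}\label{G}
\begin{gathered}
|t|^p+|tg(t)|\le C\big(G^+(t)+\min\{t^2,1\}\big),\qquad |g(t)|\le C(|t|+|t|^{q-1}),\\
NG(t)-a\,tg(t)\ge cG^+(t)-C\min\{t^2,1\},\qquad G(t)\le-ct^2\ \text{ on }[\xi_-,\xi_+].
\end{gathered}
\end{equation}

By a \emph{solution} we mean a nonzero radial $u\in H^s(\R^N)$ satisfying \eqref{P}. Let $C_{0,rad}$ be the space of continuous radial functions vanishing at infinity. We denote by $\mathcal S\subset[s_0,1]\times\mathcal G\times C_{0,rad}$ the set of triples $(s,g,u)$ in which $u$ is a solution.

We use the standard regularity theory and subcritical bootstrap (see \cite{Si,FQT,CW}), whose constants are uniform for $s\in[s_0,1]$. Let $\beta=s_0-\frac12$. A solution is bounded in $C^{2,\beta}(\R^N)$ in terms of its $H^s$ norm. In the interior of a unit ball centered at $x_0$, it is bounded in $C^{2,\beta}$ in terms of its $L^{2^*_{s_0}}$ norm on the ball and of $\int|u|(1+|x-x_0|)^{-N-2s}dx$. The same holds if $g$ is multiplied by a bounded constant.

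\subsection{The extension and the Hamiltonian}
Let $P_y(x)=c_{N,s}\,y^{2s}(|x|^2+y^2)^{-b}$, normalized to have integral one. Put
$$
U(\cdot,y)=P_y*u,\qquad \bar U(\cdot,y)=P_y*|u|,\qquad d\nu=\kappa_sy^{1-2s}dy,\qquad\kappa_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)} .
$$
By \cite{CS},
\begin{equation}\label{ext}
\dive(y^{1-2s}\nabla U)=0,\qquad-\kappa_s\lim_{y\to0}y^{1-2s}U_y=g(u),\qquad\iint|\nabla U|^2d\nu\,dx=[u]^2 .
\end{equation}
Differentiating the kernel gives $y|\nabla U|+y^2|D_x^2U|\le C\bar U$. We have $\nu([0,\ell])\asymp\ell^{2-2s}$, and $\nu$ tends to the Dirac mass at $0$ as $s\to1$. For $s=1$ we let $\nu$ be this mass and set $U_y(\cdot,0)=0$. The integral estimates below then hold for $s=1$ as well.

Let $\chi$ be a cut-off function of $\zeta=(x,y)$ and let $M\in\R$. Testing \eqref{ext} with $\chi^2(U-M)$ and with $\chi(\zeta\cdot\nabla U+aU)$ gives
\begin{gather}
\frac12\iint\chi^2|\nabla U|^2d\nu\,dx+\int\chi^2(M-u)g(u)\,dx\le2\iint|\nabla\chi|^2(U-M)^2d\nu\,dx,\label{Cac}\\
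\Big|\int\chi\big(NG(u)-a\,ug(u)\big)+(x\cdot\nabla_x\chi)G(u)\,dx\Big|\le C\iint|\nabla\chi|\big(|\zeta||\nabla U|^2+|U||\nabla U|\big)d\nu\,dx.\label{Poh}
\end{gather}
Letting $\chi\to1$ we recover the Pohozaev identity
\begin{equation}\label{Poh2}
N\int G(u)\,dx=a\int ug(u)\,dx=a[u]^2,\qquad I(u)=\frac sN[u]^2 .
\end{equation}

The Hamiltonian of a solution is
$$
E(r)=\frac12\int\big(U_r^2-U_y^2\big)(r,y)\,d\nu(y)+G(u(r)).
$$
By \eqref{ext}, $E'(r)=-\frac{N-1}r\int U_r^2\,d\nu$; see \cite{CSi,FLS}. Since $r^{N-1}E$ is integrable,
\begin{equation}\label{E}
0\le E(r)=(N-1)\int_r^\infty\!\!\int U_r^2(\rho,y)\,d\nu\,\frac{d\rho}\rho\le Cr^{-N}[u]^2 .
\end{equation}
In particular,
\begin{equation}\label{E2}
-G(u(r))\le\frac12\int U_r^2(r,y)\,d\nu,\qquad 0<E(0)\le G(u(0)).
\end{equation}
Hence $u(0)\notin[\xi_-,\xi_+]$, and the \emph{radius} $R(u)=\max Z(u)>0$ is well defined. It also follows from \eqref{E2} that every solution with $s=1$ is transversal.

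We call \emph{profile} a solution $v\in C^{2,\beta}_{loc}(\R)$ of \eqref{P} in dimension one such that $\int|v|^p(1+|r|)^{-1-2s}dr<\infty$. Its extension grows at most like $y^{2s/p}$ on vertical lines. Since $p>2$, its Hamiltonian is finite and constant.

\subsection{Local estimates}
Let $0<\ell\le\rho/4$ and $Q_\ell=(\rho-\ell,\rho+\ell)\times[0,\ell)$. For profiles, all $\rho\in\R$ and $\ell>0$ are allowed. For $r,r'\in[\rho-\ell,\rho+\ell]$ we have the trace inequality
\begin{equation}\label{Mor}
|u(r)-u(r')|^2\le C|r-r'|^{2s-1}\iint_{Q_\ell}|\nabla U|^2d\nu\,dr .
\end{equation}
Indeed, on an interval of length $2d$ compare $u$ with $U(\cdot,y)$, apply Poincar\'e's inequality to $U(\cdot,y)$, and average over $y\in[0,d)$ with respect to $\nu$. This gives Campanato's condition, with a uniform constant.

Put
$$
M_\ell(\rho)=(P_\ell*|u|^p)(\rho),\qquad\tau=\tau(\rho,\ell)=\ell^{-2s}\big(1+M_\ell(\rho)\big)^{2/p}.
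$$
We have $P_\ell*P_y\le CP_\ell$ for $y\le2\ell$, and $P_y\le(y/\ell)^{2s}P_\ell$ for $y\ge\ell$. Since $\bar U^p\le P_y*|u|^p$ and $p>2$, it follows that
\begin{equation}\label{tail}
\ell^{-2}\iint_{Q_{2\ell}}(1+\bar U^2)\,d\nu\,dr+\int_{\rho-2\ell}^{\rho+2\ell}\!\int_\ell^\infty|\nabla U|^2d\nu\,dr\le C\ell\tau .
\end{equation}
By the \emph{standard cut-off} we mean $\chi=\chi_1(r)\chi_2(y)$, equal to $1$ on $Q_\ell$ and supported in $Q_{2\ell}$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$.

\begin{lem}\label{Lvir}
For a solution, or for a profile with $E\ge0$, the standard cut-off satisfies
\begin{gather}
\iint\chi^2|\nabla U|^2d\nu\,dr\le C\iint\chi^2U_r^2\,d\nu\,dr+C\ell\tau,\label{v1}\\
\iint\chi^2|\nabla U|^2d\nu\,dr+\int\chi_1^2G^+(u)\,dr\le C\ell\big(1+E(\rho-2\ell)+\tau\big).\label{v2}
\end{gather}
\end{lem}

\begin{proof}
In the variables $(r,y)$, the field $J=y^{2-2s}\big(U_y\nabla U-\frac12|\nabla U|^2e_y\big)$ has no flux through $y=0$, and
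$$
\dive J=y^{1-2s}\Big(sU_y^2-(1-s)U_r^2-\frac{N-1}r\,yU_rU_y\Big).
$$
Multiply by $\chi^2$, and use $y|\nabla U|\le C\bar U$ and \eqref{tail}. For every $\delta>0$ we get
$$
\Big|\iint\chi^2\big(sU_y^2-(1-s)U_r^2\big)d\nu\,dr\Big|\le\frac C\ell\iint\chi\,y|\nabla U|^2d\nu\,dr\le\delta\iint\chi^2|\nabla U|^2d\nu\,dr+C_\delta\ell\tau .
$$
For $s=1$ this is trivial. It gives \eqref{v1}. Next,
$$
U_r^2-U_y^2=(2s-1)|\nabla U|^2-2\big(sU_y^2-(1-s)U_r^2\big),
$$
so that
$$
\int\chi_1^2E\,dr\ge\frac{2s-1}4\iint\chi^2|\nabla U|^2d\nu\,dr+\int\chi_1^2G(u)\,dr-C\ell\tau .
$$
As $E$ is nonincreasing and $G\ge G^+-C$, we obtain \eqref{v2}.
\end{proof}

\begin{lem}\label{Lsup}
Let $u$ be a solution and $\rho\ge4$. If $E(\rho/2)\le A$ and $\|u\|_p^p\le A\rho^N$, then the norm of $u$ in $C^{\beta}[\rho-1,\rho+1]$ is bounded in terms of $A$. Every profile with $E\ge0$ is bounded.
\end{lem}

\begin{proof}
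Write $M_1=M_1(\rho)$, which is finite. For $\ell\ge1$ we have $M_\ell(\rho)\le\ell^{2s}M_1$, so $\tau(\rho,\ell)\le(1+M_1)^{2/p}$. By a dyadic decomposition of $P_1$, \eqref{G} and \eqref{v2},
$$
M_1\le C\sum_{1\le2^j\le\rho/4}2^{-(1+2s)j}\int_{\rho-2^j}^{\rho+2^j}|u|^pdr+CA\le C\big(1+A+(1+M_1)^{2/p}\big).
$$
Hence $M_1$ is bounded in terms of $A$, and we conclude by \eqref{v2} and \eqref{Mor} with $\ell=1$. For a profile the sum runs over all $j\ge0$, and the bound is independent of $\rho$.
\end{proof}

\section{A priori estimates}

\subsection{Solutions of bounded radius}

\begin{lem}\label{Len}
Every solution satisfies $\|u\|_2^2+\|u\|_p^p+[u]^2\le C(1+R(u))^N$.
\end{lem}

\begin{proof}
Let $L\ge R(u)$. For $|x|\ge L$ we have $u\in[\xi_-,\xi_+]$, so $ug(u)\le0$. Use \eqref{Cac} with $M=0$, with $\chi=0$ for $|\zeta|\le L$ and $\chi=1$ for $|\zeta|\ge2L$. Together with \eqref{G} and \eqref{E2}, this gives
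$$
\int_{|x|>2L}u^2dx\le C\iint_{|x|>2L}U_r^2\,d\nu\,dx\le CL^{-2s}\|u\|_2^2 .
$$
With $L=R(u)+C'$ and $C'$ large, we find
$$
\|u\|_2^2\le2\int_{|x|<2L}u^2dx\le CL^{N(1-2/p)}\|u\|_p^2 .
$$
On the other hand, \eqref{G} and \eqref{Poh2} give $\|u\|_p^p+[u]^2\le C\|u\|_2^2$. The lemma follows.
\end{proof}

The \emph{pattern} of a transversal solution is the finite sequence of its values on $Z(u)$, in the order of increasing $r$. It determines the sign of $u(0)$ and whether $u$ has $k$ oscillations.

\begin{lem}\label{Lcomp}
Subsets of $\mathcal S$ on which $R$ is bounded are relatively compact in $\mathcal S$. The function $R$ is upper semicontinuous on $\mathcal S$. At a transversal solution $R$ is continuous, and all nearby solutions are transversal with the same pattern.
\end{lem}

\begin{proof}
By Lemma \ref{Len}, solutions of bounded radius are bounded in $H^s$ and in $C^{2,\beta}$. Being radial, they decay uniformly. Their limits are nonzero by \eqref{E2}. Upper semicontinuity is clear from uniform convergence. In particular, convergence in $\mathcal S$ implies convergence in $C^1$, which gives the last assertion.
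\end{proof}

\subsection{Solutions of large radius}

\begin{lem}\label{Llarge}
If $R=R(u)$ is large enough, then $Z(u)$ has at least $cR$ points and $I(u)\ge cR^N$. Moreover, $|u(0)|\to\infty$ as $R\to\infty$, uniformly on $\mathcal S$.
\end{lem}

\begin{proof}
By \eqref{E} and Lemmas \ref{Lsup} and \ref{Len}, $u$ is uniformly bounded in $C^\beta[R/8,\infty)$. Consequently $\tau(\rho,\ell)\le C\ell^{-2s}$ for $\rho\ge R/4$.

\emph{Step 1.} Suppose that $(\rho-2\ell,\rho+2\ell)\subset[R/2,R]$ does not meet $Z(u)$. Take $M=0$ if $u\in(\xi_-,\xi_+)$ on this interval. Otherwise take $M=\pm(1+\sup_{r\ge R/8}|u|)$, with the sign of $u$. In each case $0\le G^+(u)\le C(M-u)g(u)$ on the interval. So \eqref{Cac} with the standard cut-off, and \eqref{tail}, give
\begin{equation}\label{gap}
E(\rho+2\ell)\le\frac1{2\ell}\int_{\rho-\ell}^{\rho+\ell}E\,dr\le C\ell^{-2s}.
\end{equation}

\emph{Step 2.} Let $\rho_1=R$, and let $\rho_{j+1}$ be the largest point of $Z(u)$ in $[R/2,\rho_j-2]$, as long as there is one. This defines $\rho_1,\dots,\rho_n$; put $\rho_{n+1}=R/2$. For $j\le n$ we have $G(u)\le-c$ on an interval of fixed length around $\rho_j$. By \eqref{E} and \eqref{E2}, $E(\rho_j-1)\ge cj/R$. Then \eqref{gap} gives $\rho_j-\rho_{j+1}\le2+C(R/j)^{1/(2s)}$. Summing over $j$,
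$$
R/2\le2n+CR\,(n/R)^{1-1/(2s)} .
$$
Thus $n\ge cR$, and $E(R/3)\ge c_0$ for a constant $c_0>0$. The bound on $I(u)$ follows from \eqref{E} and \eqref{Poh2}.

\emph{Step 3.} Fix $\delta\in(0,\frac14)$, and let $\delta R\le\rho\le R/4$ and $\ell=\rho/4$. By Lemma \ref{Len}, $\tau\le C_\delta R^{-2s}$. The function $\phi(t)=(t-\xi_+)_+-(\xi_--t)_+$ satisfies $G^+\le Cg\phi$. Testing \eqref{ext} with $\chi^2\phi(U)$, where $\chi$ is the standard cut-off, we get
$$
\int\chi_1^2G^+(u)\,dr\le C\iint\chi^2|\nabla U|^2d\nu\,dr+C\ell\tau .
$$
Hence, by \eqref{tail}, \eqref{v1} and \eqref{E},
$$
c_0\le\frac1{2\ell}\int_{\rho-\ell}^{\rho+\ell}E\,dr\le C\big(E(\rho/2)-E(3\rho/2)\big)+C\tau .
$$
For $R$ large in terms of $\delta$, $E$ therefore drops on each interval $[\rho/2,3\rho/2]$ by an amount independent of $\delta$. So $G(u(0))\ge E(0)\ge c\log\frac1{4\delta}$. As $\delta$ is arbitrary, the proof is complete.
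\end{proof}

\section{Large solutions are transversal}

\subsection{The one-dimensional problem}

\begin{lem}\label{L1d}
Let $v$ be a profile with $E\ge0$ and $v(0)=\xi\in\{\xi_-,\xi_+\}$. Then $v'(0)\ne0$.
\end{lem}

\begin{proof}
For $s=1$ this is clear, since $G(\xi)<0$. Let $s<1$. By Lemma \ref{Lsup}, $v$ is bounded in $C^{2,\beta}(\R)$. Since $g(\xi)=0$, there is $\mu>0$ with $G(v)-G(\xi)+\frac\mu2(v-\xi)^2\ge0$ on $\R$. Let $W$ be the extension of $v-\xi$. Put $\varphi(y)=1+\mu y^{2s}/(2s\kappa_s)$ and
$$
H(r,y)=G(v(r))-G(\xi)+\frac12\int_0^y(W_r^2-W_y^2)\,d\nu+\frac{\mu W^2}{2\varphi}.
$$
Then $H$ is bounded, $H(\cdot,0)\ge0$ and $H(0,0)=0$. Also $H\to E-G(\xi)>0$ as $y\to\infty$, uniformly in $r$.

Let $V=W/\varphi$ and $\varpi=\kappa_sy^{1-2s}\varphi^2$. Using \eqref{ext} and $\kappa_sy^{1-2s}\varphi'=\mu$, we find
$$
\dive(\varpi\nabla V)=0,\qquad H_r=-\varpi V_rV_y,\qquad H_y=\tfrac12\varpi(V_r^2-V_y^2).
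$$
Therefore
$$
\Delta H=\tfrac12\varpi'|\nabla V|^2=\frac{\varpi'}\varpi|\nabla H| ,
$$
and the strong maximum principle applies to $H$ in $\{y>0\}$. Suppose $\inf H<0$. Passing to a limit of translates of $v$, we may assume that the infimum is attained, necessarily at an interior point. Then $H$ is a negative constant, which is absurd. So $H\ge0$, and $H>0$ for $y>0$.

Since $s>\frac12$, we have $\varpi'<0$ for small $y$, so $H$ is superharmonic near the boundary. Hopf's lemma gives $\liminf_{y\to0}H(0,y)/y>0$. But if $v'(0)=0$, then $W_r(0,y)=O(y)$, because $v'$ is Lipschitz. Thus
$$
H(0,y)\le\frac12\int_0^yW_r^2(0,\cdot)\,d\nu=O(y^{4-2s}),
$$
a contradiction.
\end{proof}

\subsection{A Pohozaev inequality with a singular multiplier}
Let $s<1$. We use the coordinates $(r,y)=e^t(\cos\theta,\sin\theta)$, with $0<\theta<\pi/2$. Let $d\sigma$ be the normalized measure on the unit sphere of $\R^{N+2}$, and define
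$$
\Psi(t,\theta)=\int(2\cosh t-2\sigma_1\cos\theta)^{-b}d\sigma,\qquad\Phi(t,\theta)=\frac{\cos^N\theta}{\cosh at}\,\Psi(t,\theta),
$$
$$
X(t)=-\Phi_t(t,0),\qquad Y(t)=a(1-\tanh at)X(t).
$$

\begin{lem}\label{Lmult}
Let $u\in H^s(\R^N)\cap C^{2,\beta}(\R^N)$ be radial, and let $h=(-\Delta)^su$ be Lipschitz. Assume that $u'(1)=h(1)=0$, and put $w(t)=u(e^t)-u(1)$. Then
$$
\int_\R h(e^t)\,(Xw'+Yw)\,e^{Nt}dt\le0 .
$$
\end{lem}

\begin{proof}
\emph{Step 1: the equation for $\Phi$.} For $x\in\R^{N+2}$, the function $(|x-\sigma|^2+y^2)^{-b}$ is annihilated by $\Delta_x+\partial_y^2+\frac{2s-1}y\partial_y$. Its mean in $\sigma$ is $e^{-bt}\Psi$, where $r=|x|$. Hence
$$
\Psi_{tt}+\Psi_{\theta\theta}+\big((2s-1)\cot\theta-(N+1)\tan\theta\big)\Psi_\theta=b^2\Psi .
$$
Let $B=(N-1)\tan\theta+(2s-1)\cot\theta>0$. We have $(\partial_\theta^2+B\partial_\theta)\cos^N\theta=-2Ns\cos^N\theta$ and $b^2-2Ns=a^2$. It follows that
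\begin{equation}\label{Phi}
\Phi_{tt}+\Phi_{\theta\theta}=S,\qquad S:=-2a\tanh(at)\,\Phi_t-B\,\Phi_\theta .
\end{equation}
The binomial series writes $\Psi$ as a positive combination of the functions $\cos^{2j}\theta\,(\cosh t)^{-b-2j}$. So $\Phi$ decreases in $|t|$ and in $\theta$, and $S\ge0$. Moreover, $|\nabla\Phi|\le Ce^{-N|t|}$ for $|t|\ge1$, and $|\nabla\Phi|\le C\varrho^{-2s}$ at a small distance $\varrho$ from the pole $(0,0)$.

\emph{Step 2: the divergence identity.} Let $W=U-u(1)$. Both $W$ and $\varphi=e^{-at}\cosh at$ solve the extension equation. So $V=W/\varphi$ satisfies, in the variables $(t,\theta)$,
$$
\dive(\varpi\nabla V)=0,\qquad\varpi=\cosh^2(at)\cos^{N-1}\theta\,\sin^{1-2s}\theta .
$$
Put $F=(-\Phi_t,\Phi_\theta)$ and $J=\varpi\big((F\cdot\nabla V)\nabla V-\frac12|\nabla V|^2F\big)$. Since $F\cdot\nabla\log\varpi=S$, equation \eqref{Phi} gives
$$
\dive J=-\frac\varpi2\Big((\Phi_{tt}+\Phi_{\theta\theta})(V_t^2-V_\theta^2)+S|\nabla V|^2\Big)=-\varpi SV_t^2\le0 .
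$$

\emph{Step 3: the boundary terms.} We integrate over the strip, truncated in $t$ and with a half-disc of radius $\varrho$ around the pole removed. There is no flux through $\theta=\pi/2$, where $\varpi=0$. Since $U$ is bounded and has finite energy, the flux through $\{t=\mathrm{const}\}$ tends to zero along suitable sequences $t\to\pm\infty$.

Near $(r,y)=(1,0)$ we have $W_r=O(|r-1|+y)$, because $u'(1)=0$. Integrating \eqref{ext} in $y$ and using $h(1)=0$ gives $W_y=O(|r-1|y^{2s-1}+y)$. So $|\nabla V|=O(\varrho)$ on the half-circle, and the flux through it is $O(\varrho^{4-4s})$, which tends to zero.

Finally, for $t\ne0$ we have $\Phi_\theta=O(\theta)$ and $\kappa_s\sin^{1-2s}\theta\,W_\theta\to-e^{2st}h(e^t)$ as $\theta\to0$. So the outward flux density on $\theta=0$ is $\kappa_s^{-1}e^{Nt}h(e^t)(Xw'+Yw)$. This proves the lemma.
\end{proof}

The next lemma shows that this multiplier fits all exponents between $2$ and $2^*_{s_0}$. Fix $2<\underline p<p\le q<\overline q<2^*_{s_0}$, and put $A=-X'-NX$.

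\begin{lem}\label{Lw}
There is a positive function $\omega$ on $\R\setminus\{0\}$ such that:
\begin{itemize}
\item[(i)] $|A|+|Y|\le C\omega$, and $A+\lambda Y\ge c\,\omega$ for all $\lambda\in[\underline p,\overline q]$;
\item[(ii)] $\omega\asymp|t|^{-1-2s}$ and $|Y|\le C|t|\omega$ for $|t|\le1$;
\item[(iii)] $\omega\asymp e^{Nt}$ for $t\le-1$, and $ce^{-2t}\le e^{Nt}\omega\le C(e^{-2t}+ae^{-2at})$ for $t\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
The classical formula for the spherical mean of a power (see e.g.\ \cite[Section 2]{DPGW}) gives $\Psi(t,0)=e^{-b|t|}\,{}_2F_1(b,s;\frac N2+1;e^{-2|t|})$. Thus $\Psi(t,0)=\sum_{j\ge0}c_je^{-b_j|t|}$, with $b_j=b+2j$ and $c_j\asymp(1+j)^{2s-2}$. The function $X$ is odd, and for $t>0$
$$
X\cosh^2at=\frac12\sum_jc_j\Big((b_j+a)e^{-(b_j-a)t}+(b_j-a)e^{-(b_j+a)t}\Big).
$$
Let $T=\tanh a|t|$ and $D=-X'-(2s+2aT)|X|$. Then $D$ is even, and for $t>0$
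$$
D\cosh^2at=\sum_jc_j\Big(j(b_j+a)e^{-(b_j-a)t}+(j+a)(b_j-a)e^{-(b_j+a)t}\Big)>0 .
$$
Since $N=2a+2s$,
$$
A+\lambda Y=\begin{cases}D+(\lambda-2)Y,&t>0,\\ D+\big(2s(1-T)+(1+T)(N-\lambda a)\big)|X|,&t<0.\end{cases}
$$
Take $\omega=D+Y$ for $t>0$ and $\omega=D+|X|$ for $t<0$. Then (i) holds because $\underline p>2$ and $N-\overline qa\ge c$. Statements (ii) and (iii) are read off from the two series.
\end{proof}

\subsection{Exclusion of tangencies}

\begin{thm}\label{Ttr}
There is $R_1$ such that every solution with $R(u)\ge R_1$ is transversal.
\end{thm}

\begin{proof}
Otherwise there are $(s_n,g_n,u_n)\in\mathcal S$, a level $\xi\in\{\xi_-,\xi_+\}$ and radii $r_n$ with
$$
R(u_n)\to\infty,\qquad u_n(r_n)=\xi,\qquad u_n'(r_n)=0 .
$$
By \eqref{E2}, $r_n>0$ and $s_n<1$. We pass to subsequences freely, and omit the index $n$ from $s$, $g$, $u$ and $U$.

\emph{Step 1: a weighted bound.} Let $\tilde G=G-G(\xi)$. Apply Lemma \ref{Lmult} to $u(r_n\,\cdot)$ and integrate by parts the term $Xe^{Nt}\frac d{dt}\tilde G(u)$. The boundary terms vanish at $t=0$ and at $-\infty$. The one at $+\infty$ is positive, since $\tilde G(0)>0$. Hence
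\begin{equation}\label{K}
\int_\R\mathcal R\,e^{Nt}dt\le0,\qquad\mathcal R=A\,\tilde G(u)+Y(u-\xi)g(u),
\end{equation}
where $u$ is evaluated at $r_ne^t$. For large $|u|$ we have $(u-\xi)g(u)/\tilde G(u)\in[\underline p,\overline q]$. So Lemma \ref{Lw}(i) gives $\mathcal R\ge(cG^+(u)-C)\omega$ everywhere.

Since $g'(\xi)>0$, there is a fixed $\delta>0$ such that $|u-\xi|\le\delta$ implies $G^+(u)=0$ and $|(u-\xi)g(u)|\le C\tilde G(u)$. Let $d_n$ be the largest number, not exceeding $\min\{1,r_n/8\}$, such that $|u-\xi|\le\delta$ on $[r_n-d_n,r_n+d_n]$. Put $L_n=r_n/d_n$. By Lemma \ref{Lw}(i)--(ii), we have $\mathcal R\ge0=G^+(u)$ for $|t|\le c/L_n$. Therefore \eqref{K} yields
\begin{equation}\label{K2}
\int_\R G^+(u(r_ne^t))\,\omega(t)e^{Nt}dt\le C\int_{|t|\ge c/L_n}\omega\,e^{Nt}dt\le CL_n^{2s}.
\end{equation}
Now use \eqref{G}, Lemma \ref{Lw}(ii)--(iii) and H\"older's inequality. Since $p>2$ and $sp>1$, we get
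\begin{equation}\label{K3}
\bar U(0,r_n)\le C\int_\R|u(r_ne^t)|\min\{e^{Nt},e^{-2st}\}\,dt\le CL_n^{2s/p}.
\end{equation}

\emph{Step 2: $L_n\to\infty$.} Suppose that $L_n$ is bounded. Then $r_n$ is bounded, and $\hat u=u(r_n\,\cdot)$ solves $(-\Delta)^s\hat u=r_n^{2s}g(\hat u)$. By \eqref{K2} and \eqref{K3}, the integrals
$$
\int_{1/4<|x|<4}G^+(\hat u)\,dx\qquad\text{and}\qquad\int|\hat u|(1+|x|)^{-N-2s}dx
$$
are bounded. So the extension $\hat U$ is bounded in $L^2(d\nu\,dx)$ on $\{\frac13<|\zeta|<3\}$. By \eqref{Cac}, its energy on $\{\frac12<|\zeta|<2\}$ is bounded.

Take $\chi=1$ for $|\zeta|\le\frac12$ and $\chi=0$ for $|\zeta|\ge2$. Then \eqref{Poh} and \eqref{G} bound $r_n^{2s}\int\chi\,G^+(\hat u)\,dx$, and \eqref{Cac} bounds the energy of $\chi\hat U$. Hence $\chi(\cdot,0)\hat u$ is bounded in $H^{s_0}$. By interior regularity $u(0)=\hat u(0)$ is bounded, contrary to Lemma \ref{Llarge}.

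\emph{Step 3: passage to dimension one.} Let $v_n(r)=u(r_n+d_nr)$, and define $V_n$ and $\bar V_n$ by the same translation and dilation of $U$ and $\bar U$. By \eqref{K2},
\begin{equation}\label{K4}
\int_{|r|\le L_n/2}\frac{G^+(v_n)+|v_n|^p}{(1+|r|)^{1+2s}}\,dr\le C .
\end{equation}
Let $r$ stay in a bounded interval, and let $y\ge1$. By \eqref{K4} and H\"older's inequality, the shell $\big||x|-r_n\big|\le r_n/2$ contributes at most $Cy^{2s/p}$ to $\bar V_n(r,y)$. By \eqref{K3}, its complement contributes at most $C(y/L_n)^{2s}L_n^{2s/p}$. Also $|\partial_rV_n|\le Cy^{-1}\min\{1,L_n/y\}\bar V_n$, because $\nabla_xU(0,y)=0$. As $\kappa_s\le C(1-s)$, we obtain
\begin{equation}\label{K5}
\int_{y_0}^\infty(\partial_rV_n)^2\,d\nu\le Cy_0^{-2s(1-2/p)}\qquad\text{for }1\le y_0\le L_n .
\end{equation}

By \eqref{K4}, \eqref{Cac} and \eqref{Mor}, the functions $v_n$ are locally bounded. So they are bounded in $C^{2,\beta}_{loc}$. We may assume that $v_n\to v$ in $C^2_{loc}$, and that $s_n\to\sigma$, $g_n\to g_\infty$ and $d_n\to d\in[0,1]$. By \eqref{K3}, \eqref{K4} and H\"older's inequality, the tails of the nonlocal integrals are uniformly small. Hence $V_n$ and $\partial_rV_n$ converge, locally uniformly in $\{y\ge0\}$, to the extension of $v$ and its $r$-derivative, and
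$$
(-\Delta)^\sigma v=d^{2\sigma}g_\infty(v)\ \text{ in }\R,\qquad\int_\R\frac{|v|^p\,dr}{(1+|r|)^{1+2\sigma}}<\infty,\qquad v(0)=\xi,\quad v'(0)=0 .
$$

If $d=0$, then $v$ is affine, by the Liouville theorem for $\sigma$-harmonic functions \cite{Fa}. So $v\equiv\xi$. But the maximality of $d_n$ gives $|v-\xi|=\delta$ at $1$ or at $-1$, a contradiction.

If $d>0$, then $v(\cdot/d)$ is a profile. We pass to the limit in $E(r_n)\ge0$, using \eqref{K5} for the term $U_r^2$ and Fatou's lemma for the term $U_y^2$. So this profile has nonnegative Hamiltonian, which contradicts Lemma \ref{L1d}.
\end{proof}

\section{Infinitely many solutions: Proof of Theorem \ref{T1}}

Suppose that $f(t)=g(t)+mt$ vanishes near $0$. Then the solutions are the nonzero fixed points of
$$
K_{s,g}:C_{0,rad}\to C_{0,rad},\qquad K_{s,g}(u)=\big((-\Delta)^s+m\big)^{-1}f(u).
$$
Near any given function, the supports of $f(u)$ lie in a fixed ball. The kernel of the resolvent is integrable and depends continuously on $s\in[s_0,1]$ in $L^1$. So $K$ is continuous and locally compact, and the fixed point index applies \cite{GD}.

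\subsection{The index for $s=1$}
Let $\mathcal F_k$ be the set of solutions for $(s,g)=(1,g_*)$ with $k$ oscillations and $u(0)>0$. All solutions with $s=1$ are transversal. By Lemmas \ref{Lcomp} and \ref{Llarge}, $\mathcal F_k$ is therefore compact, and open in the set of fixed points. We compute its index by the shooting argument of \cite{MTW}.

\begin{lem}\label{Lind}
For every $k\ge0$, the index of $K_{1,g_*}$ on $\mathcal F_k$ is $\pm1$.
\end{lem}

\begin{proof}
For $\alpha>0$ let $z_\alpha$ be the radial solution of $-\Delta z=g_*(z)$ with $z(0)=\alpha$. Its energy $\frac12z'^2+G_*(z)$ is nonincreasing, and strictly decreasing unless $z$ is constant. Its zeros are simple. Let $\mathcal A_k=\{\alpha:z_\alpha\in\mathcal F_k\}$.

If the energy becomes negative, there are no later zeros, and the number of zeros is constant near $\alpha$. Suppose instead that the energy stays positive and that $z_\alpha$ has $i<\infty$ zeros. At each critical point $G_*(z)>0$, so $|z|$ has a strict local maximum there. Hence $z_\alpha$ is eventually monotone. Its limit is a zero of $g_*$ with $G_*\ge0$, that is, $0$. It follows that $\alpha\in\mathcal A_i$.

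Let $j_+$ and $j_-$ be positive radial solutions of $\Delta j=mj$, with $j_+(0)=1$ and $j_-$ decaying. Say $f=0$ on $[-\e_1,\e_1]$. Fix $L$ so that $|z_\alpha|<\e_1/2$ on $[L,\infty)$ for $\alpha\in\mathcal A_i$. For $\alpha$ near $\mathcal A_i$, and for $r\ge L$ as long as $|z_\alpha|\le\e_1$,
$$
z_\alpha=\gamma_+(\alpha)j_++\gamma_-(\alpha)j_-,\qquad(-1)^i\gamma_-(\alpha)>0 .
$$
Here $\gamma_+(\alpha)=0$ exactly on $\mathcal A_i$. Otherwise $|z_\alpha|$ reaches $\e_1$ at a radius which tends to infinity as $\alpha$ approaches $\mathcal A_i$. At that radius $z'/z=\sqrt m-\frac{N-1}{2r}+o(\frac1r)$, so the energy is negative. Thus $z_\alpha$ has $i$ zeros if $(-1)^i\gamma_+\ge0$, and $i+1$ zeros otherwise.

Put $n(\alpha)=1$ if $z_\alpha$ has more than $k$ zeros, and $n(\alpha)=0$ otherwise. By the above, $n$ is locally constant outside $\mathcal A_k$. Near $\mathcal A_k$ it equals $1$ exactly when $(-1)^k\gamma_+<0$. For small $\alpha$ the energy is negative, so $n=0$. For large $\alpha$ we have $n=1$. Indeed, after rescaling, $z_\alpha$ tends to the radial solution of $-\Delta z=|z|^{p_*-2}z$ with $z(0)=1$, where $p_*$ is the exponent in $g_*$, and this solution has infinitely many zeros because $p_*$ is subcritical (see \cite{MTW}). Hence the Brouwer degree of $\gamma_+$ on a small neighborhood of $\mathcal A_k$ is $\pm1$.

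It remains to identify this degree with the index. Near $\mathcal F_k$, the map $K=K_{1,g_*}$ depends only on $u|_{[0,L]}$. By the commutativity property we may compute the index in $C[0,L]$. We may also assume that $f$ is globally Lipschitz. Write $K(u)=K(u)(0)\,j_++\mathcal V(u)$, where $v=\mathcal V(u)$ is the regular radial solution of $-\Delta v+mv=f(u)$ with $v(0)=0$. As $\mathcal V$ is a compact Volterra operator, $\mathrm{Id}-\mathcal V$ is a homeomorphism of degree $\pm1$. It maps $z_\alpha$ to $\alpha j_+$. The map $(\mathrm{Id}-K)\circ(\mathrm{Id}-\mathcal V)^{-1}$ differs from the identity by a map into $\R j_+$, and it sends $\alpha j_+$ to $\gamma_+(\alpha)j_+$. The product and reduction formulas give the result.
\end{proof}

\subsection{Continuation}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{Ttr} and Lemma \ref{Lcomp}, the set $\{R\ge R_1\}$ is closed in $\mathcal S$. On it $R$ is continuous and the pattern is locally constant. So for every $L$ the set $\{R_1\le R\le L\}$ is compact and carries finitely many patterns. The same is true of $\{s=1,\ R\le R_1\}$. Choose $k_0$ so that for $k\ge k_0$ no solution with $k$ oscillations lies in
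$$
\{R_1\le R\le R_1+1\}\cup\{s=1,\ R\le R_1\}.
$$

Let $k\ge k_0$. Let $\Sigma_k$ be the set of $(s,g,u)\in\mathcal S$ such that $R(u)\ge R_1$, $u(0)>0$ and $u$ has $k$ oscillations. It is closed. It is open in $\mathcal S$, because $R>R_1+1$ on it. Since $Z(u)$ has $2k+1$ points, Lemma \ref{Llarge} bounds $R$ on $\Sigma_k$. So $\Sigma_k$ is compact. Its slice over $(1,g_*)$ is $\mathcal F_k$.

Fix $\e\in(0,\e_0]$, and join $(s_0,g_\e)$ to $(1,g_*)$ by a segment. Along it $f$ vanishes on a fixed neighborhood of $0$. By homotopy invariance and Lemma \ref{Lind}, the slice of $\Sigma_k$ over $(s_0,g_\e)$ has index $\pm1$, so it is not empty. Letting $\e\to0$ and using the compactness of $\Sigma_k$, we find $(s_0,g_0,u_k^+)\in\Sigma_k$.

As each set $\{R_1\le R\le L\}$ carries finitely many patterns, $R(u_k^+)\to\infty$. So $I(u_k^+)\to\infty$ by Lemma \ref{Llarge}. The same argument for the nonlinearity $-g_0(-t)$ gives $-u_k^-$.
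\end{proof}

\section{The odd case: Proof of Theorem \ref{T2}}

For $s\ge N/(N+1)$ there is a multiplier without a term of order zero.

\begin{lem}\label{Lmel}
Let $\frac N{N+1}\le s<1$, and let $u\in H^{2s}(\R^N)\cap C^2(\R^N)$ be radial with $u'(1)=0$. Then
$$
\int_0^\infty\big((-\Delta)^su\big)\,u'\,\frac{r^{2N}}{r^{2N}-1}\,dr\le0 .
$$
\end{lem}

\begin{proof}
We approximate $u$ in $H^{2s}$, and in $C^2$ near $r=1$, keeping $u'(1)=0$. So we may assume that $u$ is smooth, compactly supported and constant near $0$. Then $ru'=\phi_+-\phi_-$, where
$$
\phi_\pm=\frac{r^{\pm N}\,ru'}{r^N-r^{-N}}\in C_c^\infty(0,\infty).
$$
For $-N<\re\mu<2s$, the classical formula for powers reads $(-\Delta)^sr^\mu=\mu\,\mathcal M(\mu)\,r^{\mu-2s}$, with
$$
\mathcal M(\mu)=2^{2s-1}(s-z)\frac{\Gamma(z)}{\Gamma(z+1-s)}\,\frac{\Gamma(b-z)}{\Gamma(b-z+1-s)},\qquad z=\frac{N+\mu}2 .
$$
The function $\mathcal M$ is holomorphic in this strip. Let $\hat\phi(\mu)=\int_0^\infty\phi\,r^{-\mu-1}dr$. By Parseval's formula for the Mellin transform, the integral in the lemma equals
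$$
\frac1{2\pi}\int_{\re\mu=s}\re\mathcal M\,|\hat\phi_+|^2\,|d\mu|-\frac1{2\pi}\int_{\re\mu=s-N}\re\mathcal M\,|\hat\phi_-|^2\,|d\mu| .
$$
It suffices to show that $\re\mathcal M\le0$ on the first line and $\re\mathcal M\ge0$ on the second. By symmetry, let $y=\im z>0$. On the two lines we have, respectively,
$$
\arg(-\mathcal M)=\arctan\frac{2y}{N-s}+\vartheta,\qquad-\arg\mathcal M=\arctan\frac{2y}s+\vartheta,
$$
where, with $\psi=\Gamma'/\Gamma$,
$$
\vartheta=\int_{s/2}^{1-s/2}\im\Big(\psi(x+iy)-\psi\big(x+\tfrac N2+iy\big)\Big)dx .
$$
So we only need $0\le\vartheta\le\arctan\frac s{2y}$.

Recall that $\im\psi(x+iy)=\sum_{j\ge0}y/((x+j)^2+y^2)$. This decreases in $x$, so $\vartheta\ge0$. For $t\ge1$ we use Makai's telescoping bound \cite{Ma},
$$
\frac{2t}{(t^2+y^2)^2}\le\frac1{t(t-1)+y^2}-\frac1{t(t+1)+y^2}.
$$
It gives $-\partial_t\im\psi(t+iy)\le y/(x^2+y^2)$ for $t\ge x+1$. Also $\im(\psi(x+iy)-\psi(x+1+iy))=y/(x^2+y^2)$. Hence the integrand in $\vartheta$ is at most $\frac N2\,y/(x^2+y^2)$. Since $N(1-s)\le s$,
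$$
\vartheta\le\frac{N(1-s)}2\,\frac y{s^2/4+y^2}\le\frac{(s/2)\,y}{s^2/4+y^2}\le\arctan\frac s{2y}.
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now every $g\in\mathcal G$ is odd, so $\tilde G=G-G(\xi_\pm)\ge0$ on $\R$. We claim that every solution is transversal. For $s=1$ this is known. Let $s<1$, and suppose that $u(r_0)\in\{\xi_-,\xi_+\}$ and $u'(r_0)=0$. Then $r_0>0$. Since $g(u)\in L^2$, Lemma \ref{Lmel} applies to $\hat u=u(r_0\,\cdot)$. Integrating by parts,
$$
0\ge\int_0^\infty\frac{r^{2N}}{r^{2N}-1}\,\frac d{dr}\tilde G(\hat u)\,dr=\tilde G(0)+\int_0^\infty\frac{2Nr^{2N-1}}{(r^{2N}-1)^2}\,\tilde G(\hat u)\,dr>0,
$$
which is absurd.

By Lemmas \ref{Lcomp} and \ref{Llarge}, for each $k\ge0$ the solutions with $k$ oscillations and $u(0)>0$ form an open and compact subset of $\mathcal S$. The continuation argument of Section 5, applied to this set, gives $u_k^+$. We take $u_k^-=-u_k^+$.
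\end{proof}

\end{document}
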